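# Monotone Learning with Polynomial Swap Regret

Claude

*Autonomous unpublished manuscript*

**Abstract.** An online learning algorithm is *monotone* if raising a past reward of an action never makes that action less likely to be played. Collina, Gupta and Roth showed that monotone algorithms with vanishing swap regret let a principal contract with competing long-lived agents under limited liability. They also showed that the Blum–Mansour algorithm is not monotone, while TreeSwap is. The guarantee of TreeSwap, however, requires a number of rounds exponential in the inverse of the target regret, even for three actions.

We show that monotonicity does not force this exponential cost. For every number of actions $n$, we construct a monotone algorithm with swap regret $O_n(T^{1-c_n})$, where $c_n>0$. The same holds under bandit feedback. In our algorithm, each action bets on itself at many time scales and pays for its losses out of earlier winnings. The main technical step shows that, on most intervals, some action has a monotone bet that beats all of its rivals at once.

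## 1 Introduction

Suppose a principal must hire one of $n$ agents every day, and uses a learning algorithm to choose. The agents know the algorithm and can influence the rewards they produce. What should the principal ask of the algorithm?

One natural requirement is *monotonicity*: an agent who does better today should not be hired less often later as a result. A second is low *swap regret*: on the days a given agent was hired, no other agent should have done much better in total. Collina, Gupta and Roth [CGR24] show that these two properties together give the principal a policy regret guarantee while using only limited liability contracts.

Either property is easy to obtain alone. Multiplicative weights is monotone, and the algorithm of Blum and Mansour [BM07] has swap regret $O_n(\sqrt T)$. But the two pull in different directions. To control swap regret, a learner typically remembers which actions disappointed it when played. A high reward can cause an action to be played just before a bad stretch, and so count against it later. Indeed, [CGR24] show that Blum–Mansour is not monotone.

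They instead use TreeSwap [DDFG24, PR24], which they prove is monotone. TreeSwap guarantees average swap regret $\varepsilon$ only after $\exp(\tilde O_n(1/\varepsilon))$ rounds. Its regret bound is therefore $T/\log T$, up to $\log\log T$ factors, and to our knowledge no better bound is known for a monotone algorithm with $n\ge3$. This leaves a basic question open: can a monotone algorithm reduce its swap regret at a polynomial rate?

### 1.1 Our results and techniques

We answer this question affirmatively for every fixed number of actions.

- With full information, there is a monotone algorithm with swap regret $O_n(T^{1-c_n})$ on every reward sequence (Theorem 3.1). Thus $(1/\varepsilon)^{O_n(1)}$ rounds suffice for average swap regret $\varepsilon\le1/2$.
- With bandit feedback, there is a monotone algorithm with expected swap regret $O_n(T^{1-c_n/2})$ against adaptive adversaries (Corollary 3.7).

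The algorithm divides time into a tree of intervals with constant arity. At each depth, a random action may *claim* some of the time, and shallower claims take priority. The claims of an action grow with its advantages over its rivals and depend on no other data. This makes the algorithm monotone. It remains to arrange two things.

- **No action regrets its claims.** Each claim is a bet with a stake, and stakes are funded by earlier winnings. We measure stakes using truncated variation, which also controls the damage done when a claim of higher priority interrupts a bet.
- **Almost all time is claimed.** On most intervals, some action can win a large multiple of its stake against every rival. Over $\Theta(\log T)$ depths, this leaves only a polynomially small fraction of the time unclaimed.

The hard part is constructing the bets. To gain on one rival, an action must tolerate small losses to another. Monotonicity then forces it to tolerate those losses on all better reward sequences, where they may be incurred far more often. We show that this happens only when the action has a large surplus over the first rival, which it can spend to recover the losses.

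### 1.2 Takeaways and future directions

For a fixed set of actions, there is no superpolynomial gap between monotone and unrestricted swap regret minimization. We do not determine the best polynomial. Our exponent $c_n$ is extremely small and decreases with $n$, so the TreeSwap bound remains better unless $T$ is very large relative to $n$. We also make no claim about running time. Whether a monotone algorithm can achieve $\mathrm{poly}(n)\sqrt T$ remains open.

### 1.3 Related work

Vanishing swap regret was first obtained in the study of correlated equilibria [FV97, HM00]. The closest work to ours is [CGR24], which builds on Chassang's limited liability contracts [Cha13]. Monotone bandit algorithms also arise in truthful auctions [BSS14]. Hu and Simchi-Levi [HS26] recently obtained near-optimal *external* regret there, for a different notion of monotonicity (of cumulative clicks in the bid). Our bandit corollary separates exploration from exploitation, as in [BSS14, CGR24].

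We borrow the use of a tree of time scales from [DDFG24, PR24]. Truncated variation, and its use in bounding integrals against irregular paths, is due to Łochowski [Łoc14]; see also Picard [Pic08]. Lemma 2.2 collects elementary facts of this kind. The principle that a curve is nearly straight at most scales goes back to Jones [Jon90]. The variance argument in Section 4.3 is familiar from selective prediction [Dru13].

## 2 Model and preliminaries

There are $n\ge2$ actions and $T$ rounds. In round $t$ the learner chooses a distribution $p_t$ on $[n]$ as a function of $u_1,\dots,u_{t-1}$, and then observes $u_t\in[0,1]^n$. Its swap regret is
$$\max_{\psi:[n]\to[n]}\ \sum_{t=1}^T\sum_{i=1}^n p_{t,i}\,(u_{t,\psi(i)}-u_{t,i}).$$

**Definition 2.1.** An algorithm is *monotone* if, for all $s<t$ and $i$, the probability of playing $i$ in round $t$ is nondecreasing in $u_{s,i}$ when all other rewards are held fixed.

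**Paths.** We mostly work in continuous time. Let $U(0)=0$ and let $U$ have slope $u_t$ on $[t-1,t]$. For a parameter $\varepsilon\in(0,1]$, the *advantage* of $i$ over $k$ is
$$Y_{ik}(t)=U_i(t)-U_k(t)+\varepsilon t.$$

All paths are continuous and piecewise linear. We say $y'$ is *above* $y$ if $y'-y$ is nondecreasing. A quantity or set is *increasing* in $y$ if it weakly grows in this order. Vectors are compared coordinatewise.

Sets of times are finite unions of intervals, and we ignore isolated points. For such a set $E$, write $\#E$ for its number of components and $y(E)=\int_E dy$. The *rise* of $y$ on an interval $J$ is the maximum of $y(I)$ over subintervals $I\subseteq J$. The *fall* of $y$ is the rise of $-y$.

**Truncated variation.** Fix $\beta\in(0,1)$ and define
$$L_h(y;J)=\max_{E\subseteq J}\big(y(E)-h\,\#E\big),\qquad \Phi(y;J)=\int_0^\infty L_h(y;J)\,d(h^\beta).$$
The *downside* of $y$ on $J$ is $\nu(y;J)=\Phi(-y;J)^{1/(1+\beta)}$. Throughout, $D$ is a random variable in $(0,1]$ with $\Pr[D\le x]=x^\beta$. The following facts are proved in Appendix A.

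**Lemma 2.2.**

(a) $\Phi$ is increasing in $y$ and in $J$, and $\Phi(\lambda y;J)=\lambda^{1+\beta}\Phi(y;J)$ for $\lambda>0$.

(b) If intervals $J_1,\dots,J_\ell$ partition $J$, then $\sum_a\Phi(y;J_a)\le\Phi(y;J)\le\ell^\beta\sum_a\Phi(y;J_a)$.

(c) If $y$ has rise $x$ and total variation $x'$ on $J$, then $x^{1+\beta}/2\le\Phi(y;J)\le (x')^{1+\beta}$. In particular, its fall is at most $2\nu(y;J)$.

(d) For $\theta>0$, $\mathbb E\,L_{\theta D}(y;J)\le\theta^{-\beta}\Phi(y;J)$.

(e) Suppose $\nu(y;J)\le b$. If $E\subseteq J$ and $N\ge\#E$ are random, possibly depending on $D$, then for all $\theta>0$,
$$\mathbb E\,y(E)\ge-b\big(\theta^{-\beta}+\theta\,\mathbb E[DN]\big).$$

**Balanced intervals.** For an interval $v$ and actions $i\ne k$, let
$$B_{ik}(v)=\Phi(U_i-U_k;v)+\Phi(U_k-U_i;v)+\Phi(\varepsilon t;v),\qquad b_{ik}(v)=B_{ik}(v)^{1/(1+\beta)},$$
and write $b_i(v)=(b_{ik}(v))_{k\ne i}$. Note that $b_{ik}(v)>0$ and $\nu(Y_{ik};v)\le b_{ik}(v)$.

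Given an even $Q\ge4$, the *children* of $v$ are its $Q$ consecutive subintervals of equal length. We call $v$ *balanced* if every child $v'$ and every pair $i\neq k$ satisfy
$$\frac1{2Q}\le \frac{B_{ik}(v')}{B_{ik}(v)}\le\frac2Q. \tag{1}$$
We always take $\beta$ small enough that $Q^\beta\le2$. Then (1) implies
$$\frac18\le\frac{B_{ik}(v')}{(4b_{ik}(v)/Q)^{1+\beta}}\le1. \tag{2}$$

## 3 From bets to learning algorithms

**Theorem 3.1.** For every $n$ there are $c_n,C_n>0$ such that, for every $T$, some monotone algorithm has swap regret at most $C_nT^{1-c_n}$ on every reward sequence.

In this section we derive the theorem from the following proposition, which is proved in Section 4.

**Proposition 3.2 (Bets).** For every $n\ge2$ and $\Gamma\ge2$ there are an even $Q\ge2\Gamma$ and constants $\eta,\beta_0\in(0,1)$ and $C$ such that the following holds for all $\beta\le\beta_0$ and all $\varepsilon$.

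There is a rule that takes an action $i$, an interval $v$ and a positive *stake* $w=(w_k)_{k\ne i}$. It produces a *claim* $E\subseteq v$ and a *payout* vector $g$ with $0\le g\le\Gamma w$. The claim depends on a random seed, which has a fixed law and includes a copy of $D$. The payout does not depend on the seed. Moreover:

1. For each seed, $E$ and $g$ are increasing functions of $w$ and $(Y_{ik})_{k\ne i}$. Whether $t\in E$ is determined by time $t$, and $g$ is determined by the midpoint of $v$.
2. $\mathbb E[D\,\#E]\le C$. Also, $E$ lies in an interval $v^\circ\subseteq v$, independent of the seed, with $\nu(Y_{ik};v^\circ)\le w_k$ for all $k$.
3. $\mathbb E\,Y_{ik}(E)\ge\eta(g_k-w_k)$ for all $k$.
4. If $w\ge b_i(v)$, then $\Pr[E=v]\ge\eta/4$.
5. If $v$ is balanced, there is an action $i$ for which $w\ge b_i(v)$ implies $g\ge\Gamma b_i(v)$.

### 3.1 The algorithm

Let $\Delta=70n$ and apply the proposition with $\Gamma=2^\Delta$. Put $\chi=1/(100n^2\log_2Q)$ and fix $\beta\le\beta_0$ with $60\beta Q\ln Q\le\chi$. A further constant $\gamma\le1/(4n)$ is chosen in Lemma 3.4. All of these depend only on $n$. Set
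$$K=\lfloor\tfrac13\log_QT\rfloor,\qquad\varepsilon=Q^{-\beta K}.$$
We may assume $K\ge9$. The *nodes* are $[0,T]$ and its descendants down to depth $K$. A child is *late* if it lies in the second half of its parent.

**Stakes.** Each action keeps a stake $w_r(v)$ for every node $v$ and every *level* $r=0,1,2,\dots$. Let $g_r(v)$ be the payout of its bet on $v$ with this stake. At the root, every coordinate of $w_r$ is $2^{r/2}\varepsilon T$. For a child $v'$ of $v$, set
$$w_r(v')=\frac1{16Q}\sum_{q=0}^r2^{(r-q)/2}\Big(w_q(v)+2^{-\Delta}g_{q+\Delta}(v)\,\mathbf 1[v'\text{ is late}]\Big). \tag{3}$$

Level $r$ will be used with probability proportional to $2^{-r}$. We therefore define the *wealth* $m(v)=\sum_r2^{-r}w_r(v)$ and the *winnings* $\bar g(v)=\sum_r2^{-r}g_r(v)$. Since $\sum_{r\ge0}2^{-r/2}<4$, the wealth at the root is at most $4\varepsilon T$ in each coordinate, and
$$m(v')\le\frac{m(v)+\bar g(v)}{4Q}\le\frac{m(v)}4. \tag{4}$$

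**Play.** The depths $0,\dots,K-1$ make independent random choices. Each depth draws a seed. Independently of the seed, it picks owner $i$ and level $r$ with probability $\gamma2^{-r}$, and is idle with the remaining probability $1-2n\gamma$. On every node $v$ of this depth, the owner places its bet with stake $w_r(v)$. Call the resulting claim $E_v$, with $E_v=\emptyset$ if the depth is idle.

A time $t$ is *awarded* to the owner of the shallowest claim containing it. The action $a(t)$ is this owner, or action $1$ if $t$ is unclaimed. In discrete time, the learner plays the uniform distribution in round $1$, and afterwards plays
$$p_{t,i}=\int_{t-2}^{t-1}\Pr[a(s)=i]\,ds.$$

**Lemma 3.3.** This is a monotone online algorithm.

*Proof.* Payouts enter (3) only for late children, so all stakes are known when they are needed. Hence $p_t$ depends only on $u_1,\dots,u_{t-1}$.

By property 1 and induction on depth, the stakes and claims of an action are increasing in its advantages. Raising a reward of $i$ moves every advantage of $i$ weakly up, and every advantage of another action weakly down. For fixed random choices, the claims of $i$ therefore grow and all other claims shrink. Any time with $a(t)=i$ keeps this property. ∎

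### 3.2 No action regrets its claims

**Lemma 3.4.** Let $F_i$ be the set of times awarded to $i$. If $\gamma$ is small enough in terms of $n$, then $\mathbb E\,(U_k-U_i)(F_i)\le5\varepsilon T$ for all $k\ne i$.

*Proof.* Write $y=Y_{ik}$. In this proof, stakes, payouts and wealth refer to coordinate $k$ for action $i$, and sums over nodes cover depths below $K$.

Let $X_v$ be the part of $v$ claimed at shallower depths. Call $v$ *free* if $X_v=\emptyset$, *covered* if $X_v=v$, and *split* otherwise. Let $\varphi(v)$ be the probability that $v$ is not covered, and put $S=\sum_v\varphi(v)m(v)$. Since $\varphi$ can only decrease from parent to child, (4) gives $S\le4\varepsilon T+\frac14\big(S+\sum_v\varphi(v)\bar g(v)\big)$. Rearranging,
$$\sum_v\varphi(v)\big(\bar g(v)-m(v)\big)\ge2S-16\varepsilon T. \tag{5}$$
We show that this surplus pays for the split nodes.

For a strict ancestor $z$ of $v$, let $N_{z,v}$ count the endpoints of $E_z$ in the interior of $v$, and let $N_v=\sum_zN_{z,v}$. If $v$ is split then $N_v\ge1$. In all cases $\#(E_v\setminus X_v)\le\#E_v+N_v$.

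Condition on the depth of $v$ picking $(i,r)$, and write $w=w_r(v)$ and $g=g_r(v)$. Let $V(N)$ be the maximum of $-y(E)$ over $E\subseteq v^\circ$ with $\#E\le N$. This function is subadditive, and $\mathbb E\,V(\#E_v)\le(1+C)w$ by Lemma 2.2(e). The claim $E_v$ is independent of the shallower depths. Using property 3 when $v$ is free, and setting $C_1=\Gamma+1+C$, we get
$$\mathbb E\,y(E_v\setminus X_v)\ge\eta\varphi(v)(g-w)-\sum_z\mathbb E\big[\mathbf 1[v\text{ not covered}]\,H_z\big], \tag{6}$$
where $H_z=C_1w\,\mathbf 1[N_{z,v}\ge1]+V(N_{z,v})$.

Fix $z$ at distance $x\ge1$ above $v$, and let $D_z$ be the copy of $D$ in its seed. We have $\mathbf 1[N_{z,v}\ge1]\le\mathbf 1[D_z<2^{-x}]+2^xD_zN_{z,v}$. Apply this, and Lemma 2.2(e) with $\theta=2^x$, conditionally on the depth of $z$ not being idle. This gives
$$\mathbb E H_z\le(C_1+1)\,w\,\big(2n\gamma\,2^{-\beta x}+2^x\,\mathbb E[D_zN_{z,v}]\big).$$

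Now consider the event that $v$ is not covered by the claims of its strict ancestors other than $z$. It contains the event that $v$ is not covered, and it is independent of $H_z$. Its probability is at most $2\varphi(v)$, because the depth of $z$ is idle with probability at least $1/2$. So the term for $z$ in (6) is at most $2\varphi(v)\,\mathbb EH_z$.

Sum these terms over $r$ with weights $2^{-r}$, and then over $v$ and $z$. By (4), $\varphi(v)m(v)\le4^{-x}\varphi(z)m(z)$. By property 2, the sum of $\mathbb E[D_zN_{z,v}]$ over all $v$ at distance $x$ below $z$ is at most $2n\gamma\cdot2C$. The total is thus at most
$$4n\gamma(C_1+1)\Big(\frac1{2^\beta-1}+2C\Big)S.$$
Choose $\gamma$ so that this is at most $\eta S$. Then (5) and (6) give $\mathbb E\,y(F_i)\ge\gamma\eta(S-16\varepsilon T)\ge-4\varepsilon T$. Removing the drift $\varepsilon t$ from $y$ costs at most $\varepsilon T$. ∎

### 3.3 Almost all time is claimed

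Choose $t\in[0,T]$ uniformly, and let $v_0\supset\dots\supset v_K$ be the nodes containing it.

**Lemma 3.5.** With probability at least $1-3n^2\varepsilon$, at most $K/(100\log_2Q)$ of the nodes $v_0,\dots,v_{K-1}$ are unbalanced.

*Proof.* Fix a pair of actions and write $B=B_{ik}$. For a node $v$, let $s_{v'}=B(v')/B(v)$ for each child $v'$. These sum to at most $1$ by Lemma 2.2(b). For a uniformly random child,
$$\mathbb E\sqrt{Qs_{v'}}\le1-\frac12\sum_{v'}\big(\sqrt{s_{v'}}-Q^{-1/2}\big)^2.$$
This is at most $1$, and it is at most $e^{-1/(24Q)}$ if the pair violates (1) at $v$. If $X$ counts the violations along the path, it follows that
$$\mathbb E\Big[e^{X/(24Q)}\sqrt{Q^KB(v_K)/B(v_0)}\Big]\le1.$$
By Lemma 2.2(c), $B(v_0)\le3T^{1+\beta}$ and $B(v_K)\ge(\varepsilon TQ^{-K})^{1+\beta}/2$. The expression under the root is thus at least $\varepsilon^3/6$. Markov's inequality and the choice of $\beta$ give
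$$\Pr[X\ge\chi K]\le3\varepsilon^{-3/2}e^{-\chi K/(24Q)}\le3\varepsilon.$$
A union bound over pairs finishes the proof. ∎

**Lemma 3.6.** The expected length of the unclaimed set is $O_n(Te^{-cK})$, for some $c>0$ depending only on $n$.

*Proof.* By Hoeffding's inequality, at least $K/3$ of $v_1,\dots,v_K$ are late, except with probability $e^{-K/18}$. Fix a time $t$ for which this and the conclusion of Lemma 3.5 hold.

Let $\rho_i(v)$ be the least level $r$ at which action $i$ has $w_r(v)\ge b_i(v)$. At the root, $\rho_i\le2\log_2(3/\varepsilon)+1\le K$. Passing from $v$ to a child $v'$, the update (3) has the following effects.

- If $v$ is balanced, then $b_i(v')\le4b_i(v)/Q$ by (2). So each $\rho_i$ grows by at most $12$.
- In any case $b_i(v')\le b_i(v)$. So each $\rho_i$ grows by at most $12+2\log_2Q$.
- If $v$ is balanced, $v'$ is late and $\min_i\rho_i(v)>\Delta$, then the action given by property 5 has $\rho_i(v')\le\rho_i(v)+12-\Delta$.

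The sum $\sum_i\rho_i$ is nonnegative and starts at most $nK$. The increases allowed by the first two items total at most $13nK$. The third case therefore occurs at most $14nK/\Delta=K/5$ times. Hence at least $(\frac13-\frac1{100}-\frac15)K\ge K/10$ of the nodes $v_0,\dots,v_{K-1}$ have $\min_i\rho_i\le\Delta$.

By property 4, each such node is claimed in full with probability at least $\gamma2^{-\Delta}\eta/4$, independently across depths. So $t$ is unclaimed with probability at most $\exp(-\gamma2^{-\Delta}\eta K/40)$. ∎

### 3.4 Completing the proof

*Proof of Theorem 3.1.* Monotonicity is Lemma 3.3. Let $\tilde p_{t,i}=\int_{t-1}^t\Pr[a(s)=i]\,ds$. By Lemmas 3.4 and 3.6, the sequence $\tilde p$ has swap regret at most $5n\varepsilon T+O_n(Te^{-cK})$. Replacing $\tilde p$ by $p$ costs at most
$$\sum_t\|p_t-\tilde p_t\|_1\le2+2\int_1^T\Pr[a(s)\ne a(s-1)]\,ds.$$
The action changes only at an endpoint of a claim. For one depth, the set of $s$ with such an endpoint in $[s-1,s]$ has length at most $\min(T,2\sum_v\#E_v)$. Splitting on whether $D<Q^{-K}$, its expected length is at most
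$$\varepsilon T+2CQ^{2K}\le(1+2C)\varepsilon T.$$
The total cost is $O_n(K\varepsilon T)$. Since $\varepsilon=Q^{-\beta K}$ and $K=\Theta_n(\log T)$, the theorem follows. ∎

In the bandit setting the learner sees only the reward of the action it plays, and swap regret is measured on the realized actions. A standard reduction (Appendix A) gives the following.

**Corollary 3.7.** There is a monotone bandit algorithm with expected swap regret $O_n(T^{1-c_n/2})$ against any adaptive adversary, where we take $c_n\le1/2$.

## 4 Constructing bets

We now prove Proposition 3.2. Section 4.1 describes intervals on which an action can profit against all its rivals, and shows how to collect the profit monotonically. Section 4.2 shows that every child of a balanced interval is of this kind for some action. Section 4.3 combines the two.

### 4.1 Profiting from favorable intervals

Fix an action. Write $Y_k$ for its advantages over its $d=n-1$ rivals. A *plan* $(\prec,c,\kappa)$ consists of a total order on the rivals and two positive numbers.

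**Definition 4.1.** Given a plan and a positive vector $b$, a *$(j,D)$-window* is an interval $I$ such that $Y_j(I)\ge cDb_j$ and, for every $k\succeq j$, the fall of $Y_k$ on $I$ is at most $\kappa Db_k$. An interval $J$ is *$(b,\alpha)$-favorable* if, for every rival $j$,
$$\nu(Y_j;J)\le b_j\qquad\text{and}\qquad\mathbb E[D\,N^*_j]\ge\alpha,$$
where $N_j^*$ is the largest number of disjoint $(j,D)$-windows in $J$.

A favorable interval remains favorable when the advantages move up. The next lemma says that, over a long sequence of such intervals, an action can win much more than it risks.

**Lemma 4.2 (Runs).** For all $\alpha,\delta,c\in(0,1)$ there are $\kappa,A>0$ such that the following holds for all large enough $M$ and all small enough $\eta',\beta>0$. The numbers $\kappa,A$ and these three thresholds depend only on $d,\alpha,\delta,c$.

Given a plan $(\prec,c,\kappa)$, consecutive intervals $J_1,\dots,J_M$ and a stake $w$, define
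$$G_k=\sup\{b_k:\ 0<b\le w,\ \text{every }J_\tau\text{ is }(b,\alpha)\text{-favorable}\},$$
with $\sup\emptyset=0$. There is a random claim $E$, determined online and increasing in $(Y,w)$ for each seed, such that $\mathbb E[D\,\#E]\le M(A+1)$ and, for all $k$ and $t$,
$$\mathbb E\,Y_k(E\cap[0,t])\ge-\eta'\delta Mw_k,\qquad \mathbb E\,Y_k(E)\ge\eta'M(G_k-\delta w_k).$$

*Proof.* Number the rivals $1,\dots,d$ in the order $\prec$. A *chain* is a possibly empty sequence $\sigma$ of at most $d-1$ distinct rivals. Set
$$a=\frac{c\alpha}4,\qquad\lambda_j=\Big(\frac a{12d}\Big)^j,\qquad a_0=\frac{a\lambda_d}2,\qquad W=\frac3{a_0},\qquad Z=\sum_\sigma W^{|\sigma|},$$
$$A=\frac{96Zd}{ca_0},\qquad\kappa=\frac{\delta a_0}{32AZ},\qquad\theta=\frac1{A+1}.$$
Note that $\theta\le c/8$. We require $M\ge60d^2Z/(\delta a_0)$ and $\theta^{-\beta}\le2$.

Call $J_\tau$ *period* $\tau$. Write $\nu_j(\tau)=\nu(Y_j;J_\tau)$ and $\bar\nu_j(\tau)=\max_{\tau'<\tau}\nu_j(\tau')$, with $\bar\nu_j(1)=0$.

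**Trades.** For each rival $j$ and period $\tau$, we define a set $T_j(\tau)\subseteq J_\tau$ that depends on $D$. Put $h=cD\bar\nu_j(\tau)/2$.

A time $s'$ is a *trigger* if some interval $[s,s']\subseteq J_\tau$, called its witness, has $Y_j([s,s'])\ge h$ and has fall at most $\kappa Dw_k$ in $Y_k$ for all $k\ge j$. For any $s'\in J_\tau$, let $e(s')$ be the last time $t\in J_\tau$ such that $Y_k$ has fall at most $2\kappa Dw_k$ on $[s',t]$ for all $k\ge j$.

Let $N(t)$ be the largest number of disjoint intervals in $J_\tau\cap[0,t]$ on each of which $Y_j$ gains at least $h$. The *alarm* for $j$ rings at the infimum of the times $t\in J_\tau$ with $\mathbb E[DN(t)]>A$, if there are any. If $\bar\nu_j(\tau)=0$, it rings at the start of the period. Let $f_j(\tau)\in\{0,1\}$ indicate that it rings. The alarm does not depend on the realization of $D$.

The trade $T_j(\tau)$ is the union of $[s',e(s')]$ over all triggers $s'$, together with all of $J_\tau$ after the alarm. Moving $Y$ or $w$ up can only lower $h$, add triggers, increase $e$, and bring the alarm forward. So $T_j(\tau)$ and $f_j(\tau)$ are increasing in $(Y,w)$.

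**The shape of a trade.** Let $N$ be the supremum of $N(t)$ over times strictly before the alarm (zero if there are none), or over all of $J_\tau$ if there is no alarm. By monotone convergence, $\mathbb E[DN]\le A$. We claim that the part of $T_j(\tau)$ before the alarm is a union of at most $N$ disjoint intervals, on each of which $Y_k$ has fall at most $4\kappa Dw_k$ for all $k\ge j$.

To see this, let $t_1$ be the first trigger, and let $t_{l+1}$ be the first trigger at or after $e(t_l)$. Stop if there is none or if $e(t_l)$ ends the period. If we continue past $t_l$, then some $Y_k$ with $k\ge j$ has fall exactly $2\kappa Dw_k$ on $[t_l,e(t_l)]$. So the witness of $t_{l+1}$ starts after $t_l$. The witnesses are thus disjoint, and at most $N$ of the $t_l$ precede the alarm. Every trigger lies in some $[t_l,e(t_l)]$, and the triggers there contribute a single subinterval of $[t_l,e(e(t_l))]$. Trimming overlaps proves the claim.

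**The payoff of a trade.** The claim gives $\#T_j(\tau)\le N+1$. By Lemma 2.2(e), and by the bound on falls,
$$\mathbb E\,Y_k(T_j(\tau))\ge-3\nu_k(\tau)\quad\text{for all }j,k, \tag{7}$$
$$\mathbb E\,Y_k(T_j(\tau))\ge-4\kappa Aw_k\quad\text{if }j<k\text{ and }f_j(\tau)=0. \tag{8}$$
If periods $1,\dots,\tau$ are $(b,\alpha)$-favorable for some $b\le w$, we also have
$$\mathbb E\,Y_k(T_k(\tau))\ge ab_k-8\kappa Aw_k-3\nu_k(\tau)f_k(\tau). \tag{9}$$

Indeed, in this case $\bar\nu_k(\tau)\le b_k$. In each of $N_k^*$ disjoint windows, the first time at which $Y_k$ has gained $cDb_k/2$ is a trigger. The rest of the window lies in $T_k(\tau)$ and gains at least $cDb_k/2$. It remains to bound the loss on the other parts of $T_k(\tau)$.

Without an alarm, these parts form at most $N+N_k^*\le2N$ intervals, each losing at most $4\kappa Dw_k$. With an alarm, they form at most $N+1+N_k^*$ intervals. By Lemma 2.2(e), their expected loss is then at most $3\nu_k(\tau)+(c/4)b_k\mathbb E[DN_k^*]$. Both cases give (9).

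**The claim $E$.** By (8), a trade for $j$ can seriously harm a later rival $k$ only if the alarm for $j$ rings. We respond to an alarm by giving the other trades more weight in the next period. For a chain $\sigma=(j_1,\dots,j_l)$, define
$$x_\sigma(\tau)=f_{j_1}(\tau-l)\cdots f_{j_l}(\tau-1),$$
where $x_\emptyset=1$ and $f_j(\tau)=0$ for $\tau\le0$.

The seed consists of $D$ and an independent *mode*. The modes are as follows.

- For each chain $\sigma$ and each $j\notin\sigma$, there is a mode of weight $W^{|\sigma|}\lambda_j$. It claims $T_j(\tau)$ in the periods with $x_\sigma(\tau)=1$.
- The *base* mode has weight $a_0/4$. It claims every period in full.

Each mode has probability $2\eta'/a_0$ times its weight, and with the remaining probability nothing is claimed. This is a distribution when $\eta'$ is small.

We impose two stopping rules. Period $\tau$ is *open* if all earlier periods are $(b,\alpha)$-favorable for a common $b\le w$, and only open periods are used. Within an open period, the claim is restricted to times $t$ with $\nu(Y_k;J_\tau\cap[0,t])\le w_k$ for all $k$. Every ingredient is online and increasing in $(Y,w)$, and $\mathbb E[D\,\#E]\le M(A+1)$.

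**The total payoff.** Fix $k$, and suppose periods $1,\dots,\tau_0$ are $(b,\alpha)$-favorable with $b\le w$. Neither stopping rule affects these periods. We add up their expected payoffs using the weights of the modes.

Let $S_\sigma(\tau)=\sum_{j\notin\sigma}\lambda_j\,\mathbb E\,Y_k(T_j(\tau))$. We have $\sum_j\lambda_j\le1$ and $3\sum_{j>k}\lambda_j\le a\lambda_k/4$. For $k\notin\sigma$, inequalities (7)–(9) give
$$S_\sigma(\tau)\ge a_0b_k-8\kappa Aw_k-3\nu_k(\tau)f_k(\tau)-3b_k\sum_{j\notin\sigma,\ j\ne k}f_j(\tau). \tag{10}$$
For $k\in\sigma$, we use $S_\sigma(\tau)\ge-3\nu_k(\tau)$. The trades earn $\sum_{\tau\le\tau_0}\sum_\sigma W^{|\sigma|}x_\sigma(\tau)S_\sigma(\tau)$. In this sum, the terms involving $\kappa$ cost at most $8\kappa AZMw_k$. Two kinds of cost remain.

*Alarms for $j\ne k$.* We have $x_\sigma(\tau)f_j(\tau)=x_{(\sigma,j)}(\tau+1)$ and $Wa_0=3$. So each summand in the last term of (10) is cancelled by the first term of (10) for the chain $(\sigma,j)$ in the next period. This fails only for $\tau=\tau_0$, at a cost of at most $3dZb_k$. The first terms for the empty chain are never used in this way, and they contribute $a_0\tau_0b_k$.

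*Alarms for $k$.* Each remaining cost $3\nu_k(\tau)$ requires an alarm for $k$ in one of the periods $\tau-d+1,\dots,\tau$. Let $F=\sum_{\tau\le\tau_0}f_k(\tau)\bar\nu_k(\tau)$, and hold $\bar\nu_k$ constant after $\tau_0+1$. Since $\bar\nu_k$ is nondecreasing and at most $b_k$, these costs total at most
$$3Zd\sum_{\tau\le\tau_0}f_k(\tau)\,\bar\nu_k(\tau+d)\le3Zd\,(F+db_k). \tag{11}$$

The base mode pays for $F$. Consider a period with an alarm for $k$, and abbreviate $\bar\nu=\bar\nu_k(\tau)$. If $\bar\nu=0$ or $\nu_k(\tau)>2\bar\nu$, then $\bar\nu\le\bar\nu_k(\tau+1)-\bar\nu_k(\tau)$. Such periods contribute at most $b_k$ to $F$ in total.

Otherwise, let $N'$ be the value of $N(t)$ at the end of the period, so that $\mathbb E[DN']>A$. The $N'$ intervals each gain at least $h$, and their complement has at most $N'+1$ components. Therefore
$$Y_k(J_\tau)\ge hN'-L_{h/2}(-Y_k;J_\tau)-\tfrac h2(N'+1).$$
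Taking expectations and using Lemma 2.2(d),
$$Y_k(J_\tau)\ge\frac{c\bar\nu}4(A-1)-2\bar\nu\,(8/c)^\beta\ge\frac{cA\bar\nu}8.$$
Every period also has $Y_k(J_\tau)\ge-2b_k$. So the base mode earns at least
$$\frac{a_0}4\Big(\frac{cA}8(F-b_k)-2\tau_0b_k\Big)=3Zd\,(F-b_k)-\frac{a_0\tau_0b_k}2,$$
which cancels $F$ in (11).

Finally, any initial part of period $\tau_0+1$ costs at most $6Zw_k$. This follows from the second stopping rule and Lemma 2.2(e), as in (7), because the weights sum to at most $2Z$. Collecting terms and converting weights to probabilities, the expected payoff up to any time in that period is at least
$$\frac{2\eta'}{a_0}\Big(\frac{a_0\tau_0b_k}2-(8\kappa AZM+15d^2Z)\,w_k\Big)\ge\eta'(\tau_0b_k-\delta Mw_k).$$

For the first inequality of the lemma, let $\tau_0+1$ be the last open period that starts by time $t$. For the second, take $\tau_0=M$ and the supremum over $b$. If there is no such $b$, the second inequality follows from the first. ∎

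### 4.2 Some action is always favored

We first fix the constants. Let
$$R=6400n^4,\quad\alpha_0=\frac{3^{-2n^2}}{200},\quad N_0=n!\,R,\quad\alpha=\frac{\alpha_0}{8N_0},\quad\Lambda=4N_0^2\Gamma,\quad\delta=\frac1{2\Lambda}.$$
Let $\kappa(c)$ be given by Lemma 4.2 for these $\alpha$ and $\delta$. Define thresholds by
$$\xi_1=\frac1{768n^2},\qquad\xi_{q+1}=\min\Big\{\frac{\kappa(\xi_q/2)}3,\ \frac{\xi_q}2\Big(\frac{\xi_q}4\Big)^{n^2}\Big\}.$$
From now on we use only plans $(\prec,\xi_q/2,\kappa(\xi_q/2))$ with $q\le R$. There are $N_0$ pairs consisting of an action and a plan.

**Lemma 4.3.** Let $\beta$ be small enough in terms of $n$ and $\Gamma$. If $v$ is balanced and $J$ is a child of $v$, then $J$ is $(4b_i(v)/Q,\alpha_0)$-favorable for some action $i$ and some plan.

*Proof.* Write $b^*_{ik}=4b_{ik}(v)/Q$. Consider the paths $z_{ik}=(U_i-U_k)/b^*_{ik}$ and $e_{ik}=\varepsilon t/b^*_{ik}$ on $J$, which we call *coordinates*. There are at most $2n^2$ of them. By (2), each has $\Phi\le1$, and for every pair one of $z_{ik},z_{ki},e_{ik}$ has $\Phi\ge1/24$.

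**Cutting into pieces.** Given $D$, cut $J$ from left to right, ending a piece as soon as some coordinate has oscillation $D$ on it. Discard the final incomplete piece. The *direction* of a piece $I$ is the vector with entries $x_y=y(I)/D\in[-1,1]$, one for each coordinate $y$. The *mass* of a class of pieces is the expectation of $D$ times the number of pieces in the class.

On each piece some coordinate has rise $D$, because $z_{ki}=-z_{ik}$. Hence $D/2$ times the number of pieces is at most $\sum_yL_{D/2}(y)$. By Lemma 2.2(d), the total mass is at most $8n^2$.

Conversely, any interval consists of whole pieces and at most two partial ones, so $L_{2D}(y)\le\sum_I\max(y(I),0)$. By Lemma 2.2(c), $L_h(y)=0$ for $h\ge2$, and so $\mathbb E\,L_{2D}(y)=2^{-\beta}\Phi(y)$. If $\Phi(y)\ge1/24$, it follows that the pieces with $x_y\ge\xi_1$ have mass at least $1/48-8n^2\xi_1=1/96$.

**Discarding two small classes.** Put $\xi=\xi_{R+1}$. A piece is *bent* in $y$ if $y$ has both rise and fall at least $\xi D$ on it. Let $h=\xi D/4$ and let $E$ attain $L_{2h}(y)$. By optimality, $y$ has fall at most $2h$ on each component of $E$, and rise at most $2h$ on each component of its complement. So every piece bent in $y$ has an endpoint of $E$ in its interior.

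Since $h\,\#E\le L_h(y)-L_{2h}(y)$, the pieces bent in $y$ have mass at most
$$\frac8\xi\int_0^\infty\big(L_{\xi s/4}(y)-L_{\xi s/2}(y)\big)\,d(s^\beta)\le\frac8\xi\Big(\frac4\xi\Big)^\beta(1-2^{-\beta}).$$
For small $\beta$, all bent pieces together have mass at most $1/400$. Discard them.

Next, a direction has an entry with absolute value in $(\xi_{q+1},\xi_q)$ for at most $2n^2$ values of $q$. So for some $q\le R$, the pieces with such an entry have mass at most $16n^4/R=1/400$. Fix this $q$ and discard those pieces too.

Every remaining entry is *positive* (at least $\xi_q$), *negative* (at most $-\xi_q$), or *small* (at most $\xi_{q+1}$ in absolute value). This sorts the remaining pieces into at most $3^{2n^2}$ patterns. We have $1/96-2/400>1/200$. So for each pair of actions there is a pattern of mass at least $\alpha_0$ in which one of $z_{ik},z_{ki},e_{ik}$ is positive.

**Choosing the action.** List one such pattern for each pair, indexed by $l=1,2,\dots$. Take a piece $I_l$ with pattern $l$, arising from a value $D_l$ of $D$. With $\lambda=\xi_q/4$, let $i$ maximize
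$$\sum_l\lambda^l\,U_i(I_l)/D_l.$$
Then $\sum_l\lambda^lz_{ik}(I_l)/D_l\ge0$ for every $k\ne i$.

Let $l(k)$ be the first pattern in which $z_{ik}$ or $e_{ik}$ is not small. In that pattern $z_{ik}$ is not negative. If it were, the last sum would be at most
$$\xi_{q+1}-\lambda^{l(k)}\xi_q+\frac{\lambda^{l(k)+1}}{1-\lambda}<0.$$

Order the rivals by $l(k)$, breaking ties arbitrarily. Consider any remaining piece $I$ with pattern $l(j)$. Since $Y_{ij}=b^*_{ij}(z_{ij}+e_{ij})$,
$$Y_{ij}(I)\ge(\xi_q-\xi_{q+1})Db^*_{ij}\ge(\xi_q/2)Db^*_{ij}.$$
For $k\succeq j$ we have $z_{ik}(I)\ge-\xi_{q+1}D$. As $I$ is not bent, the fall of $z_{ik}$ on $I$ is at most $(\xi_{q+1}+2\xi)D\le\kappa(\xi_q/2)D$. Adding $e_{ik}$ can only reduce the fall. So all these pieces are $(j,D)$-windows, and they have mass at least $\alpha_0$. Finally, $\nu(Y_{ij};J)\le b^*_{ij}$ by (2). ∎

### 4.3 Completing the construction

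*Proof of Proposition 3.2.* Choose $M\ge2$ and $\eta'<1$ that work in Lemma 4.2 for all plans. Choose an integer $H\ge64MN_0^3$ with $M^H\ge\Gamma$, and put $Q=2M^H$. Only now choose $\beta_0$, small enough for Lemmas 4.2 and 4.3 and so that $Q^{\beta_0}\le2$.

**The bet.** For each $\ell\in\{1,M,\dots,M^{H-1}\}$, divide the first half of $v$ into periods of $\ell$ children, and group these into *blocks* of $M$ periods. Let $v^\circ$ be the longest initial part of $v$ with $\nu(Y_{ik};v^\circ)\le w_k$ for all $k$. The claim is chosen as follows.

- With probability $1/2$, pick a plan and $\ell$ uniformly. On every block, apply Lemma 4.2 with stake $4\ell w/Q$ and a common seed. Claim the union of the results, intersected with $v^\circ$.
- With probability $\eta/4$, where $\eta=\eta'/\Lambda$, claim $v^\circ$.
- Otherwise, claim nothing.

Let $\bar G$ be the average of $QG/(4\ell)$ over a uniform plan, a uniform $\ell$, and then a uniform block. If $v^\circ$ contains the first half of $v$, set $g=\min(\Gamma w,\Lambda\bar G)$ coordinatewise. Otherwise set $g=0$.

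Properties 1 and 2 follow from Lemma 4.2, since $G$ and $v^\circ$ are increasing in $(Y,w)$. If $w\ge b_i(v)$ then $v^\circ=v$, which gives property 4.

There are $Q/(2\ell M)$ blocks for a given $\ell$. So the first option contributes at least $\eta'(\bar G_k-\delta w_k)$ to $\mathbb E\,Y_{ik}(E)$ if $v^\circ$ contains the first half of $v$, and at least $-\eta'\delta w_k$ otherwise. In both cases this is at least $\eta(g_k-w_k/2)$. The second option contributes at least $-\eta w_k/2$ by Lemma 2.2(c). This proves property 3.

**Property 5.** Let $v$ be balanced. By Lemma 4.3, there are an action $i$ and a plan for which at least a $1/N_0$ fraction of the children in the first half are $(b^*,\alpha_0)$-favorable, where $b^*=4b_i(v)/Q$. Mark these children. Call a block *good* if each of its periods has marked density at least $1/(4N_0)$.

We claim that a uniform block, for uniform $\ell$, is good with probability at least $1/(4N_0)$. For each $\ell$, at least a $1/(2N_0)$ fraction of the blocks have density at least $1/(2N_0)$. If such a block is not good, the densities of its periods have variance at least $1/(16MN_0^2)$. The densities of the nested blocks around a random child form a martingale in $[0,1]$, so the expected variances sum to at most $1$ over the $H$ values of $\ell$. The dense blocks that are not good therefore have probability at most $16MN_0^2/H\le1/(4N_0)$. This proves the claim.

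Every period $J$ of a good block is $(\ell b^*,\alpha)$-favorable. For the downside, (2) and Lemma 2.2(b) give $\nu(Y_{ik};J)\le\ell b^*_k$. For the windows, note that a $(j,\ell D)$-window for $b^*$ is a $(j,D)$-window for $\ell b^*$. After a change of variables, each marked child contributes at least $\ell^{-1-\beta}\alpha_0$ to $\mathbb E[DN_j^*]$. The total is at least $\ell^{-\beta}\alpha_0/(4N_0)\ge\alpha$.

Now suppose $w\ge b_i(v)$. The stake $4\ell w/Q$ is then at least $\ell b^*$, so $G\ge\ell b^*$ on every good block. The relevant plan is chosen with probability at least $1/N_0$. Hence $\bar G\ge b_i(v)/(4N_0^2)$, and so $g\ge\Gamma b_i(v)$. ∎

## References

- [BM07] A. Blum and Y. Mansour. From external to internal regret. *JMLR*, 2007.
- [BSS14] M. Babaioff, Y. Sharma and A. Slivkins. Characterizing truthful multi-armed bandit mechanisms. *SIAM J. Comput.*, 2014.
- [CGR24] N. Collina, V. Gupta and A. Roth. Repeated contracting with multiple non-myopic agents: policy regret and limited liability. arXiv:2402.17108, 2024.
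- [Cha13] S. Chassang. Calibrated incentive contracts. *Econometrica*, 2013.
- [DDFG24] Y. Dagan, C. Daskalakis, M. Fishelson and N. Golowich. From external to swap regret 2.0. *STOC*, 2024.
- [Dru13] A. Drucker. High-confidence predictions under adversarial uncertainty. *ACM Trans. Comput. Theory*, 2013.
- [FV97] D. Foster and R. Vohra. Calibrated learning and correlated equilibrium. *Games Econ. Behav.*, 1997.
- [HM00] S. Hart and A. Mas-Colell. A simple adaptive procedure leading to correlated equilibrium. *Econometrica*, 2000.
- [HS26] H. Hu and D. Simchi-Levi. Optimal ex-post monotone allocation in adversarial multi-armed bandits. arXiv:2612.32604, 2026.
- [Jon90] P. Jones. Rectifiable sets and the traveling salesman problem. *Invent. Math.*, 1990.
- [Łoc14] R. Łochowski. Integration of rough paths – the truncated variation approach. arXiv:1409.3757, 2014.
- [Pic08] J. Picard. A tree approach to $p$-variation and to integration. *Ann. Probab.*, 2008.
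- [PR24] B. Peng and A. Rubinstein. Fast swap regret minimization and applications to approximate correlated equilibria. *STOC*, 2024.

## A Omitted proofs

### A.1 Proof of Lemma 2.2

A change of variables gives $\int_0^\infty L_{\theta h}\,d(h^\beta)=\theta^{-\beta}\Phi$, which proves (d). Together with $L_h(\lambda y)=\lambda L_{h/\lambda}(y)$, it also gives the scaling in (a). The rest of (a) is immediate.

For (b), taking unions of optimal sets shows that $\sum_aL_h(y;J_a)\le L_h(y;J)$. Intersecting a set $E$ with the $J_a$ produces at most $\ell\,\#E$ intervals, so $L_{\ell h}(y;J)\le\sum_aL_h(y;J_a)$. Integrate both inequalities.

For (c), we have $(x-h)_+\le L_h\le x'\,\mathbf 1[h<x']$, and $\int_0^x(x-h)\,d(h^\beta)=x^{1+\beta}/(1+\beta)$.

For (e), if $b=0$ then $y$ is nondecreasing on $J$ and there is nothing to prove. Otherwise $-y(E)\le L_{\theta bD}(-y;J)+\theta bDN$. Take expectations and apply (d). ∎

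### A.2 Proof of Corollary 3.7

Write $c=c_n$. In each round, with probability $x=T^{-c/2}$, play a uniformly random action $j$, and let $\hat u_t$ equal $u_{t,j}$ in coordinate $j$ and zero elsewhere. Otherwise, sample from $p_t$ and set $\hat u_t=0$. Here $p_t$ is the output of the algorithm of Theorem 3.1 on $\hat u_1,\dots,\hat u_{t-1}$.

For fixed exploration choices, raising $u_{s,i}$ weakly raises $\hat u_{s,i}$ and changes no other input. So the algorithm is monotone.

Given the past and $u_t$, the mean of $\hat u_t$ is $(x/n)u_t$. For each pair $i,k$, the difference
$$\sum_tp_{t,i}(\hat u_{t,k}-\hat u_{t,i})-\frac xn\sum_tp_{t,i}(u_{t,k}-u_{t,i})$$
is a martingale with bounded increments, so its expected absolute value is $O(\sqrt T)$. Theorem 3.1 holds for every sequence $\hat u$. The expected swap regret of $p$ on $u$ is therefore $O_n((T^{1-c}+\sqrt T)/x)$. Passing to the realized actions adds $O_n(xT+\sqrt T)$, from exploration and from another bounded martingale for each pair. The total is $O_n(T^{1-c/2})$. ∎
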